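# SUSY mass determination from cross sections and kinematic edges: uniqueness, stability and the need for rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fits at benchmark points indicate that event rates turn an unreliable determination of supersymmetric parameters from kinematic edges into a reliable one. We establish the corresponding statement for the masses in the squark cascade, for every on-shell spectrum and without a model of supersymmetry breaking. The four standard edges and the squark mass leave at most two spectra, and we find the exact condition for the second to exist. With the threshold included, the solution is always unique and follows from one quadratic equation. We derive error bounds whose constants are independent of the spectrum and which hold for errors of any size. Conversely, we show that for a compressed spectrum no analysis of the invariant masses alone can fix the mass scale below an explicit number of events.

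**Keywords:** Supersymmetry Phenomenology, Hadronic Colliders

## 1 Introduction

Should the LHC discover supersymmetry (SUSY) with conserved R-parity, the sparticle masses will have to be inferred from decays that end in an invisible particle. The best studied case is

$$\tilde q\to q\,\tilde\chi^0_2\to q\,\ell_n\,\tilde\ell\to q\,\ell_n\ell_f\,\tilde\chi^0_1 , \tag{1.1}$$

whose invariant mass distributions have endpoints fixed by the four masses [1–3]. Inverting the endpoints is difficult. In part of mass space the four standard edges are not independent [2]. Adding a fifth endpoint, the threshold, still leaves pairs of spectra with identical data [4]. There is also a nearly flat direction along which the overall scale is poorly constrained [5].

One remedy is to use more kinematic information, such as other endpoints [6], shapes [7], boundary lines [4] or the boundary of the full phase space [5,8]. Another is to use the production rate, as Lester, Parker and White did [9]. Dreiner, Krämer, Lindert and O'Leary [10] made rates fast enough for routine global fits. They showed at the SPS1a point that rates stabilize a fit to the four standard edges. Later work extended the use of rates to mirage mediation [11] and to neural networks [12].

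These results on rates are numerical and concern particular points of particular models. Rates do not always succeed: ref. [11] found a second minimum that they fail to remove, and ref. [7] noted that cross sections separate some false solutions but not others. To our knowledge there is no general statement of what edges and rates determine together, or how accurately.

In this paper we answer these questions for the chain (1.1). There are four results.

1. The four edges and the squark mass fix the spectrum, except on an explicit set where exactly two spectra occur. We also bound the distance between the two.
2. The five standard endpoints and the squark mass fix the spectrum everywhere. This separates all the on-shell duplicates of ref. [4].
3. With a rate included, errors are amplified by at most a fixed factor over the whole mass space, including the flat direction.
4. Without a rate, every estimator based on the invariant masses of the chain obeys a lower bound on its error. This covers the phase space methods of refs. [5,8] and any neural network given the same inputs.

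Section 2 specifies the inputs and reduces the problem to one variable. Section 3 derives the results, and section 4 discusses their scope.

## 2 Kinematic edges and event rates

We write $D>C>B>A>0$ for the squared masses of $\tilde q,\tilde\chi^0_2,\tilde\ell,\tilde\chi^0_1$, and $m_D,\dots,m_A$ for the masses. Widths and the masses of visible particles are neglected. Define

$$K=D-C,\qquad x=1-\frac BC,\qquad y=1-\frac AB,$$

$$u=\min(x,y),\qquad v=\max(x,y),\qquad t=Ku .$$

A spectrum is specified by $(K,C,u,v)$ and an *ordering*, which we call $+$ if $x\le y$ and $-$ if $x>y$. Reversing the ordering sends $m_B\to m_Am_C/m_B$ and leaves the other masses unchanged [6].

### 2.1 Kinematic edges

Let $a,b,c,d$ be the squares of the four standard edges $m_{\ell\ell}^{\max}$, $m_{q\ell\ell}^{\max}$, $m_{q\ell}^{\rm low}$, $m_{q\ell}^{\rm high}$. Let $e$ be the square of the threshold $m_{q\ell\ell}^{\rm thr}$. In our variables the known expressions, eqs. (2.8)–(2.15) of ref. [4], are

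$$a=Cuv,\qquad d=Kv,\qquad c=K\min\Big(x,\frac{y}{1+y}\Big), \tag{2.1}$$

$$b=\begin{cases}K(1-A/C)&\text{if } C^2<AD,\\ a+d&\text{if }(1-v)D<(1-u)C,\\ (m_D-m_A)^2&\text{otherwise,}\end{cases} \tag{2.2}$$

$$e=\frac a2+\frac K4\Big(S-\sqrt{S^2-8uv}\Big),\qquad S=2u+2v-uv. \tag{2.3}$$

The second line of (2.2) combines cases 2 and 3 of ref. [4]. In (2.3) we have used $(2-x)^2(2-y)^2-16(1-x)(1-y)=S^2-8uv$. Only $c$ depends on the ordering.

As in ref. [4], we trade $e$ for $g=2e-a$. By (2.3), $g$ is the smaller root of

$$g^2-\Big(2t+2d-\frac{td}{K}\Big)g+2td=0. \tag{2.4}$$

The left side is positive at $g=0$ and equals $-t^2(1-v)<0$ at $g=t$. Hence

$$0<g<t\le d. \tag{2.5}$$

### 2.2 Event rates

We write the rate as

$$\ln R=\ln\sigma(m_D)+\nu .$$

Here $\sigma$ is a reference production cross section. The term $\nu$ contains everything else, including branching ratios, acceptances and the dependence on the gluino mass.

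For two spectra, let $\Delta$ denote the difference of a quantity between them, and set

$$\delta=|\Delta\ln m_D|,\qquad \Lambda=\tfrac12\max\big(|\Delta\ln K|,|\Delta\ln C|,|\Delta\ln u|,|\Delta\ln v|\big).$$

Our only assumption about the rate is that the spectra being compared satisfy

$$|\Delta\ln\sigma|\ge k\,\delta,\qquad |\Delta\nu|\le\rho+\kappa\Lambda,\qquad k>2\kappa . \tag{2.6}$$

The constant $k$ measures how steeply the cross section falls. The variation by seven orders of magnitude over one decade in mass reported in ref. [10] corresponds to an average slope of about 7. The constant $\kappa$ bounds the smooth mass dependence of acceptances and branching ratios, and $\rho$ covers what is unknown. Results stated directly in terms of $m_D$ do not use (2.6).

### 2.3 Reduction to one variable

Fix $a$, $d$ and $D$, and put $s=a+d$. By (2.1), everything except the ordering is then a function of $K$:

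$$C=D-K,\qquad v=\frac dK,\qquad t=\frac{aK^2}{d(D-K)},\qquad u=\frac tK, \tag{2.7}$$

$$A=C(1-u)(1-v)=D+s-\frac{sK}{d}-\frac{Dd}{K}. \tag{2.8}$$

The function $t(K)$ increases strictly. The physical conditions $u\le v<1$ therefore select an interval $d<K\le K_{\max}$, where $t(K_{\max})=d$. The interval is non-empty exactly when $D>s$.

**The edge $b$.** Since $(1-u)C=D-sK/d$, the condition in the second line of (2.2) is

$$K<K_*\equiv d\sqrt{D/s}.$$

We have $K_*>d$ because $D>s$. We have $K_*<K_{\max}$ because $(1-v)D>(1-u)C$ when $u=v$.

For $K\le K_*$ the first line of (2.2) cannot apply, since then $AD\le C^2(1-u)^2<C^2$. At $K_*$, eq. (2.8) gives $m_A=m_D-\sqrt s$, so the second and third lines agree there.

For $K>K_*$, eq. (2.8) shows that $A$ decreases strictly, so the third line increases strictly. The first line equals $d+t(1-d/K)$ and also increases strictly. The two lines agree at the finitely many points where $C^2=AD$. Thus

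$$b=a+d\ \text{ for }K\le K_*,\qquad b\text{ increases strictly for }K\ge K_*. \tag{2.9}$$

**The edge $c$.** For the two orderings, (2.1) gives

$$c_+(K)=\min\Big(t,\frac{dK}{d+K}\Big),\qquad c_-(K)=\frac{tK}{t+K}. \tag{2.10}$$

Both functions are continuous and strictly increasing, and $c_+>c_-$ whenever $u<v$. For either ordering,

$$1\le t/c\le1+u,\qquad u\le\sqrt{uv}=m_{\ell\ell}^{\max}/m_C . \tag{2.11}$$

The equality $c=t$ holds exactly when $2B\ge A+C$. This is region 1 of ref. [4], and it contains SPS1a.

## 3 Analytical results

### 3.1 Fits to four edges and the squark mass

**Result 1.** *Suppose that $(a,b,c,d,m_D)$ come from an on-shell spectrum. A second on-shell spectrum with the same values exists if and only if*

$$b=a+d\quad\text{and}\quad \min\Big(\frac{ad}{D-d},\frac d2\Big)<c\le\frac{ad\,m_D}{(a+d)\,m_D+(a-d)\sqrt{a+d}} . \tag{3.1}$$

*There is never a third. The two spectra have opposite orderings and satisfy*

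$$0<m_{C,+}-m_{C,-}<\tfrac12 m_{\ell\ell}^{\max},\qquad 0<m_{A,-}^2-m_{A,+}^2<(m_{\ell\ell}^{\max})^2 . \tag{3.2}$$

*Derivation.* If $b>a+d$, then (2.9) fixes $K$ and (2.10) fixes the ordering. When $u=v$ there is only one ordering.

If $b=a+d$, then $K\in(d,K_*]$. Each ordering gives at most one solution, and it gives one exactly when $c\in(c_\pm(d),c_\pm(K_*)]$. Since $c_-\le c_+$, both orderings give a solution exactly when $c_+(d)<c\le c_-(K_*)$. Evaluating these two limits with (2.7) and (2.10) yields (3.1).

Now let $K_\pm$ be the two solutions. From $c_+(K_-)>c_-(K_-)=c_+(K_+)$ we get $K_+<K_-$. This gives $C_+>C_-$. It also gives $A_+<A_-$, because $A$ increases on $(d,K_*]$.

From $C=aK^2/(dt)$ and (2.11),

$$\frac{C_+}{C_-}<\frac{t_-}{t_+}\le\frac{t_-}{c}\le1+\frac{m_{\ell\ell}^{\max}}{m_{C,-}} .$$

Taking the square root proves the first upper bound in (3.2).

For the second, put $z=D/K>1$, so that $1/t=d\,z(z-1)/(aD)$. The inequality $1/t_+-1/t_-\le1/c-1/t_-=1/K_-$ becomes

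$$d\,(z_+-z_-)(z_++z_--1)\le a\,z_- .$$

Since $z_+>1$, this implies $d(z_+-z_-)<a$. Finally, (2.8) gives $A_--A_+<d(z_+-z_-)$. ∎

Given the same gluino mass, the two spectra have the same QCD production cross sections. No measurement of those cross sections can separate them. By (3.2), however, the effect on the neutralino masses is limited by the dilepton edge. Without the squark mass, the four edges would leave a continuum of solutions in this region [5].

### 3.2 Fits including the threshold

**Result 2.** *The values $(a,c,d,e,m_D)$ determine an on-shell spectrum uniquely. In every region of mass space, $K$ is the positive root of*

$$2a(d-g)\,K^2+gd\,(a+2d-g)\,K-gd\,(2d-g)\,D=0 . \tag{3.3}$$

*Derivation.* Equation (2.4) is linear in $t$, and its solution is

$$t=\frac{g(2d-g)}{2(d-g)+gd/K}. \tag{3.4}$$

Equating this to the expression in (2.7) gives (3.3). By (2.5) the leading coefficient is positive and the constant term is negative, so there is exactly one positive root. Equations (2.7) and (2.8) then give $m_C$ and $m_A$. Comparing $c$ with (2.10) gives the ordering, and hence $m_B$. ∎

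Any two on-shell spectra that share all five endpoints therefore have different squark masses. For one class of duplicates the difference is always large.

Suppose that the first spectrum has $c=t$ and the second has ordering $-$, so that $1/t=1/c-1/K$. Substituting each relation into (2.4) gives

$$g^2-2(c+d)g+2cd=-\frac{cdg}{K_1}=-\frac{cg(3d-g)}{K_2}.$$

Therefore

$$K_2=(3-g/d)\,K_1>2K_1 . \tag{3.5}$$

Also $C_1=aK_1^2/(cd)$ and $C_2=aK_2(K_2-c)/(cd)$. Since $c<K_1$, it follows that $C_2>2C_1$. The two squark masses thus differ by more than a factor $\sqrt2$, and the reference cross sections by more than a factor $2^{k/2}$.

If $\tilde\chi^0_2$ is instead known to have a three-body decay, uniqueness is immediate. With $w=m_A/m_C$ one has $a=C(1-w)^2$ and $d=K(1-w^2)$ [4]. Then $D=a/(1-w)^2+d/(1-w^2)$ increases strictly with $w$, so $a$, $d$ and $m_D$ fix both neutralino masses.

### 3.3 Error bounds

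Unique solutions can still be unstable. Under the scaling

$$(K,C,u,v)\to(\lambda K,\lambda^2C,u/\lambda,v/\lambda),\qquad\lambda\to\infty,$$

all five endpoints approach finite positive limits while the masses diverge. Arbitrarily small changes in the endpoints can therefore correspond to arbitrarily large changes in the masses. A rate removes this instability.

**Result 3.** *Take any two on-shell spectra whose values of $\ln\sqrt a$ and of $\ln\sqrt d$ differ by at most $\varepsilon$. Assume one of the following.*

*(i) Their values of $\ln\sqrt g$ differ by at most $\varepsilon$. Set $E=4\varepsilon$.*

*(ii) Their values of $\ln\sqrt c$ differ by at most $\varepsilon$. Set $E=3\varepsilon+\frac12\ln(1+\bar u)$, where $\bar u$ is the larger of the two values of $u$. The logarithm may be dropped if both spectra have $2B\ge A+C$.*

*Then*

$$|\Delta\ln m_C|\le2\delta+E,\qquad \Lambda\le2\delta+E+2\varepsilon,\qquad \Big|\Delta\frac{m_A^2}{m_C^2}\Big|\le4\Lambda . \tag{3.6}$$

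*If the rate satisfies (2.6), then also*

$$\delta\le\frac{|\Delta\ln R|+\rho+\kappa(E+2\varepsilon)}{k-2\kappa}. \tag{3.7}$$

These inequalities involve no linearization, and the two spectra may lie in different regions. They bound the whole set of spectra compatible with the data, including any secondary minima.

*Derivation.* We first show that in both cases

$$\Delta\ln C=(2-\mu)\,\Delta\ln K+X,\qquad 0\le\mu\le1,\qquad|X|\le2E . \tag{3.8}$$

The starting point is $C=aK^2/(dt)$. In case (ii), take $\mu=0$ and $X=\Delta\ln a-\Delta\ln d-\Delta\ln t$. The bound on $X$ follows from (2.11).

In case (i), put $\gamma=g/d\in(0,1)$ and write (3.4) as

$$\frac td=\tau(\gamma,v)\equiv\frac{\gamma(2-\gamma)}{Q},\qquad Q=2(1-\gamma)+\gamma v .$$

Since $\gamma v<Q<2-\gamma$, we have throughout the open unit square

$$-\frac{\partial\ln\tau}{\partial\ln v}=\frac{\gamma v}{Q}\in(0,1),\qquad \frac{\partial\ln\tau}{\partial\ln\gamma}=\frac2Q-\frac{\gamma}{2-\gamma}>1 .$$

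The second of these derivatives is at most 2 wherever $\tau\le1$. This claim is equivalent to $Q\ge2(2-\gamma)/(4-\gamma)$, which we check in two ranges.

- If $\gamma^2-4\gamma+2\ge0$, it follows from $Q\ge2(1-\gamma)$.
- If $\gamma^2-4\gamma+2\le0$, it follows from $Q\ge\gamma(2-\gamma)$, which is the condition $\tau\le1$.

Both spectra have $\tau\le1$. Connect them by first raising the smaller value of $v$ to the larger at fixed $\gamma$, and then changing $\gamma$. Because $\tau$ decreases with $v$ and is monotonic in $\gamma$, the path stays in the set $\tau\le1$. Integrating along it gives

$$\Delta\ln\tau=\beta\,\Delta\ln\gamma-\mu\,\Delta\ln v,\qquad1\le\beta\le2,\quad0\le\mu\le1 .$$

Inserting $t=d\tau$, $\gamma=g/d$ and $v=d/K$ yields (3.8) with

$$X=\Delta\ln a-\beta\,\Delta\ln g-(2-\beta-\mu)\,\Delta\ln d .$$

Since $|2-\beta-\mu|\le1$, we have $|X|\le8\varepsilon$, as required.

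Next we use $D=K+C$. Integrating along the straight line between the two spectra in the $(\ln K,\ln C)$ plane gives

$$\Delta\ln D=(1-r)\,\Delta\ln K+r\,\Delta\ln C ,$$

where $r\in(0,1)$ is the average of $C/D$ on that line. Combining this with (3.8), and writing $W=1+r(1-\mu)\ge1$, we find

$$\Delta\ln K=\frac{\Delta\ln D-rX}{W},\qquad \Delta\ln C=\frac{(2-\mu)\Delta\ln D+(1-r)X}{W}, \tag{3.9}$$

$$\Delta\ln\frac CK=\frac{(1-\mu)\Delta\ln D+X}{W}.$$

Thus $|\Delta\ln C|\le4\delta+2E$, while $|\Delta\ln K|$ and $|\Delta\ln(C/K)|$ are at most $2\delta+2E$. With $v=d/K$ and $u=aK/(dC)$, this proves the first two inequalities in (3.6). The third follows from $A/C=(1-u)(1-v)$ and $u,v<1$.

Finally, (2.6) gives $k\delta\le|\Delta\ln R|+\rho+\kappa\Lambda$. Inserting the bound on $\Lambda$ proves (3.7). ∎

The coefficient 2 of $\delta$ in the first inequality cannot be reduced. At fixed endpoints, (3.9) approaches it as $C/D\to0$ and $v\to0$. Result 1 shows that case (ii) must contain a term that survives at $\varepsilon=0$. By (2.11), that term is small when $m_C\gg m_{\ell\ell}^{\max}$, which includes the heavy end of the flat direction.

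For $\rho=0$, eq. (3.7) extends Result 2 to the rate itself. The endpoints and $R$ determine the spectrum uniquely even when the acceptance depends on the masses.

The slepton mass is controlled by $\Lambda$ up to the ordering. Each of $\ln c_\pm$ differs between the two spectra by at most $4\Lambda$. The orderings must therefore agree if $\ln(c_+/c_-)>|\Delta\ln c|+4\Lambda$ for either spectrum. Otherwise both orderings may fit the data. The two minima of ref. [11] are of this kind, with opposite orderings and similar squark masses.

### 3.4 Fits without rates

We now ask whether a better kinematic analysis could replace the rate. Consider $N$ independent decays (1.1) with isotropic decay angles, as obtained after summing over lepton charges. For each decay the three invariant masses $m_{\ell\ell}$, $m_{q\ell_n}$ and $m_{q\ell_f}$ are recorded.

We assume no backgrounds or cuts, perfectly measured leptons, and known near and far labels. The only imperfection is that the jet four-momentum is multiplied by $\exp(\omega Z)$, where $Z$ is an independent standard Gaussian variable. Define

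$$\eta=\ln\frac{m_C}{m_B},\qquad \zeta_N=\omega\sqrt{\frac{3}{N(1+4\omega^2)}} .$$

**Result 4.** *Take any spectrum and any $\zeta$ with $0<\zeta<\eta$ and $\zeta\le\zeta_N$. There is a second spectrum with*

$$\frac{m_C'}{m_C}=\frac{\sinh\eta}{\sinh(\eta-\zeta)}\ge\frac{\eta}{\eta-\zeta}$$

*and the following property. For at least one of the two spectra, any given estimator of the $\tilde\chi^0_2$ mass based on the recorded invariant masses is wrong by a factor of at least $\sqrt{m_C'/m_C}$, with probability at least $1/4$. This factor can be made arbitrarily large if*

$$N\le\frac{3\,\omega^2}{(1+4\omega^2)\,\eta^2}. \tag{3.10}$$

*Derivation.* We use Le Cam's two-point method [13]. Kullback–Leibler distances were used to estimate event numbers for spin measurements in this chain in ref. [14].

We give the estimator more information than the invariant masses, namely all three measured momenta in the slepton rest frame. In that frame the leptons have fixed energies

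$$E_n=m_C\sinh\eta,\qquad E_f=\frac{B-A}{2m_B},$$

and the far lepton is isotropic and independent of the jet.

The $\tilde\chi^0_2$ moves along the near lepton with rapidity $\eta$. In its rest frame the jet is isotropic, with energy $E_q=K/(2m_C)$. In the slepton frame, a jet at angle $\theta$ to the near lepton therefore has energy $E_q/h_\eta$ and angular density $1/(4\pi h_\eta^2)$, where

$$h_\eta=\cosh\eta-\sinh\eta\cos\theta .$$

For the second spectrum, keep $E_n$ and $E_f$, take $\eta'=\eta-\zeta$, and choose $E_q'>0$ below. Its masses are

$$m_C'=\frac{E_n}{\sinh\eta'},\qquad m_B'=\frac{2E_n}{\exp(2\eta')-1},$$

$$A'=m_B'(m_B'-2E_f),\qquad D'=C'+2m_C'E_q' .$$

This spectrum is physical because $m_B'>m_B>2E_f$. The lepton distributions of the two spectra are identical, so only the jet can distinguish them.

Let $Y=\ln(h_{\eta'}/h_\eta)$. Evaluating this ratio in the $\tilde\chi^0_2$ rest frame of the first spectrum gives $\exp Y=\cosh\zeta+\sinh\zeta\cos\theta^*$, with $\cos\theta^*$ uniform. Thus $Y$ has density $\exp(Y)/(2\sinh\zeta)$ on $[-\zeta,\zeta]$, and

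$$\langle Y\rangle=\zeta L(\zeta),\qquad {\rm Var}\,Y=\zeta^2L'(\zeta),\qquad L(\zeta)=\coth\zeta-\frac1\zeta .$$

The expansion $L(\zeta)=\sum_{j\ge1}2\zeta/(\zeta^2+j^2\pi^2)$ shows that $L\le\zeta/3$ and $L'\le1/3$.

The jet direction contributes $2\langle Y\rangle$ to the Kullback–Leibler distance. At fixed direction, the logarithm of the measured jet energy is Gaussian with width $\omega$, and the two means differ by $Y-\ln(E_q'/E_q)$. We choose $\ln(E_q'/E_q)=\langle Y\rangle$. The distance for $N$ events is then

$$N\Big(2\langle Y\rangle+\frac{{\rm Var}\,Y}{2\omega^2}\Big)\le N\zeta^2\,\frac{1+4\omega^2}{6\omega^2}\le\frac12 .$$

By Pinsker's inequality, the total variation distance is at most the square root of half the Kullback–Leibler distance. Here it is at most $1/2$, so the two error probabilities of any test sum to at least $1/2$. Applying this to the test that compares the estimator with $\sqrt{m_Cm_C'}$ proves the claim. Under (3.10) we have $\zeta_N\ge\eta$, so $\zeta$ may approach $\eta$. ∎

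**The same events with a rate.** Put $H=K/m_C$. Then

$$m_C=F(m_D,H)\equiv\tfrac12\Big(\sqrt{H^2+4m_D^2}-H\Big).$$

The logarithmic derivatives of $F$ are $2/(1+C/D)$ and $-(1-C/D)/(1+C/D)$. Hence $|\Delta\ln F|\le2|\Delta\ln m_D|+|\Delta\ln H|$ for all positive arguments. We estimate $H$ by an average over events,

$$\ln\hat H=\frac12+\frac1N\sum_{\rm events}\ln\frac{m_{q\ell_n}m_{q\ell_f}}{m_{\ell\ell}} ,$$

which needs neither edge fits nor lepton labels.

Before smearing, the kinematics above give

$$m^2_{q\ell_n}=Kx\,U_1,\qquad m^2_{q\ell_f}=Ky\,(1-xU_1)\,U_2,\qquad m^2_{\ell\ell}=Cxy\,U_3 .$$

Each $U_i$ is uniform on $[0,1]$, and $U_1$ is independent of $U_2$ and of $U_3$ separately. Each $\ln U_i$ has mean $-1$ and variance 1.

The term $\ln(1-xU_1)$ has mean $-\sum_{j\ge1}x^j/[j(j+1)]$, which lies in $[-x,0]$. Its variance is at most 1, because it is a 1-Lipschitz function of $\ln(1-U_1)$. The bias of $\ln\hat H$ is therefore at most $x/2\le\eta$ in magnitude, and its variance is at most $(4+4+4\omega^2)/(4N)$.

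Suppose that the rate gives $\ln\hat m_D$ with root mean square error $\hat\delta$. Then $\hat m_C=F(\hat m_D,\hat H)$ satisfies

$$\Big\langle\ln^2\frac{\hat m_C}{m_C}\Big\rangle^{1/2}\le2\hat\delta+\eta+\sqrt{\frac{2+\omega^2}{N}} . \tag{3.11}$$

For example, take $\omega=0.1$, $\eta=0.01$ and $N=250$. Condition (3.10) holds, so the invariant masses cannot reliably distinguish this spectrum from arbitrarily heavy ones. With $\hat\delta=0.04$, eq. (3.11) bounds the error on $\ln m_C$ by 0.18 for the same events.

### 3.5 Examples

The numbers in this section are direct evaluations of the formulae above.

The study point $P$ of refs. [4,5] has $(A,B,C,D)=(56,140,175,250)$ and $(a,b,c,d)=(21,66,15,45)$, in units of $10^3\,{\rm GeV}^2$. Condition (3.1) reads $4.6<15\le17.6$, so there is a second spectrum $P'$ with the same squark mass. These inequalities are strict and $K<K_*$, so the ambiguity occupies an open set of spectra. Equation (3.5) gives the five-endpoint duplicate $P''$, of the type found in ref. [4].

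| | $m_A$ | $m_B$ | $m_C$ | $m_D$ | $m^{\rm thr}_{q\ell\ell}$ |
|---|---|---|---|---|---|
| $P$ | 236.6 | 374.2 | 418.3 | 500.0 | 132.1 |
| $P'$ | 241.7 | 274.7 | 410.5 | 500.0 | 137.0 |
| $P''$ | 915.6 | 954.7 | 1083.1 | 1172.6 | 132.1 |

*Table 1: Three spectra with the same four standard edges. All entries are in GeV. The threshold excludes $P'$ and the cross section excludes $P''$. Neither measurement excludes both.*

At SPS1a, the inputs of ref. [10] give $\sqrt b=452$ GeV and $\sqrt{a+d}=404$ GeV. Exact values of the four edges and the squark mass therefore have only one solution.

For an error estimate, take a total rate uncertainty of 20%, $k=5$ and $\kappa=0$, together with the statistical edge errors of ref. [10] for 7 TeV and 1 fb$^{-1}$. Linearizing (3.9) with $\mu=0$ and $r\simeq0.10$, and adding errors in quadrature, gives an error of about 10% on $m_{\tilde\chi^0_2}$. This is larger than the 3% found for $M_{1/2}$ in the minimal supergravity fit of ref. [10], which also imposes relations among the masses.

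## 4 Conclusions and outlook

The stabilizing effect of rates, found at benchmark points in refs. [9–11], holds for every on-shell spectrum of the squark cascade as long as the rate obeys (2.6). With the threshold included, the inversion is unique and its error amplification is bounded by universal constants. With only the four standard edges, an exact ambiguity survives on the set (3.1), and its effect on the neutralino masses is bounded. For compressed spectra and samples satisfying (3.10), no use of the invariant masses can replace the rate.

These results have several limits.

- They concern masses. We have not performed a fit to GUT-scale parameters, and we say nothing about $\tan\beta$ or $A_0$.
- The constants in (2.6) must come from a rate calculation such as that of ref. [10]. An unknown gluino mass or branching ratio increases $\rho$.
- Case (i) of Result 3 refers to the relative error on $g=2e-a$, which is much larger than that on $e$ when $a\gg g$.
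- Result 4 covers the invariant masses of one chain. It does not cover methods that also use laboratory momenta, missing energy or the second chain in the event.

A natural next step is the gluino cascade. Its additional edges relate the gluino mass to the squark mass, which could remove a major contribution to $\rho$.
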